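# Non-adaptive membership and retrieval: the exponent 3/(2t)

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of at most $n$ elements from a universe of size $m$ is to be stored in cells over a fixed alphabet of $q$ symbols, so that each membership query can be answered with $t$ non-adaptive probes. For small $n$, the known lower and upper bounds on the number of cells are roughly $m^{1/t}$ and $m^{2/t}$. We close this gap for every $q\ge3$: when $q^{2t}\le n\le m^{o(1)}$, the optimal space is
$$m^{(3/2+o(1))/t},$$
where the last $o(1)$ tends to $0$ as first $m$ and then $t$ grow. The same bound is optimal for the retrieval problem in the bit-probe model ($q=2$). For each fixed $t$, we also find the exact limiting exponent for large constant alphabets. For membership with bit probes, we raise the lower bound to $\Omega(m^{3/(2t+1)})$, but do not match it. Our schemes use dense, locally sparse hypergraphs, extending an idea of Dhamapurkar, Pawar and Radhakrishnan. The lower bound uses subdivided cliques.

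## 1 Introduction

In the static membership problem, a set $S\subseteq[m]$ with $|S|\le n$ is stored in memory, and a query asks whether a given $x$ belongs to $S$. We study deterministic *non-adaptive* schemes. The memory has $s$ cells, each holding one of $q$ symbols. Every $x\in[m]$ has $t$ addresses and a Boolean function $f_x$, all independent of $S$. The answer to the query $x$ is the value of $f_x$ on the symbols at these addresses. Let $s_q(m,n,t)$ be the least $s$ for which every $S$ can be stored so that all $m$ answers are correct.

In the *retrieval* problem, we are given $Z\subseteq[m]$ with $|Z|\le n$ and a labelling $\lambda:Z\to\{0,1\}$. The query $x$ must return $\lambda(x)$ if $x\in Z$, and may return anything otherwise. Let $r_q(m,n,t)$ be the corresponding minimum. Then $r_q\le s_q$, and both are non-increasing in $q$. Throughout, $n\le m$, and hidden constants may depend on all parameters other than $m$ and $n$.

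For $t\ge5$ it is known that
$$\Omega\big(n(m/n)^{1/t}\big)\le s_2(m,n,t)\le O\big(n(m/n)^{1/\lfloor (t-1)/2\rfloor}\big).\tag{1}$$
The lower bound is due to Buhrman, Miltersen, Radhakrishnan and Venkatesh [5]. It holds for every fixed $q$, and for retrieval (see Appendix B). The upper bound is due to Garg and Radhakrishnan [12], up to a logarithmic factor. That factor was removed by Baig, Kumar, Saw and Tripathi [4], who list the remaining gap as open. For bits and $n\ge4^t$, the exponent in the lower bound was raised to $(1-4^t/n)/(t-1)$ in [11].

Thus the exponent of $m$ is about $c/t$, where $c$ was only known to lie between $1$ and $2$. Larsen et al. [15] attain $c=1$, but with cells of $\Theta(\log m)$ bits. Lower bounds with $c=2$ are known for problems whose answers have limited independence [13, 14]. They do not apply to membership, where almost all answers are No.

Our bounds are expressed in terms of
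$$\alpha(t)=\min_{d\in\{1,\dots,t-1\}}\max\{d,\;t-d/2\}=\begin{cases}2t/3& t\equiv0\pmod 3;\\ (2t+1)/3& t\equiv1\pmod 3;\\ (4t+1)/6& t\equiv2\pmod 3.\end{cases}$$

**Theorem 1 (Result 1).** *For $t\ge2$, $q\ge2$ and $n\ge q^{2t}$,*
$$s_q(m,n,t)\ge r_q(m,n,t)=\Omega\big(m^{1/\alpha(t)}\big).$$

For bit probes and small $n$, this improves the exponent for every $t\ge5$ (see Figure 1). In comparison, $t$ non-adaptive quantum probes need only $O(m^{1/t})$ bits when $n$ is constant [7].

| $t$ | Previous lower bound [11] | Theorem 1 | Upper bound [4, 12] |
|---|---|---|---|
| 5 | 1/4 | 2/7 | 1/2 |
| 6 | 1/5 | 1/4 | 1/2 |
| 7 | 1/6 | 1/5 | 1/3 |
| 9 | 1/8 | 1/6 | 1/4 |
| large | $\sim1/t$ | $\sim3/(2t)$ | $\sim2/t$ |

*Figure 1. Exponents of $m$ for membership with bit probes, in the limit of large constant $n$.*

The exponent $1/\alpha(t)$ is the best that holds for all constant alphabets, for every $t$.

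**Theorem 2 (Result 2).** *For $t\ge2$ and $1<a<\alpha(t)$, there is a constant $q$ such that $s_q(m,n,t)=O\big(n(m/n)^{1/a}\big)$.*

When $t$ is large, three symbols are enough for membership and two for retrieval.

**Theorem 3 (Result 3).** *For every $\varepsilon\in(0,1]$ there is a $t_0$ such that, for $t\ge t_0$, both $s_3(m,n,t)$ and $r_2(m,n,t)$ are*

*(a) $O\big(n(m/n)^{(3/2+\varepsilon)/t}\big)$ for all $n$;*

*(b) $O\big(n(m/n)^{(1+\varepsilon)/t}\big)$ if $n\ge m^{2/(\varepsilon t)}$.*

These results determine the constant $c$ for membership over every alphabet with $q\ge3$, and for retrieval over every alphabet. It is $3/2$ when $q^{2t}\le n\le m^{o(1)}$, and it is $1$ when $n\ge m^{\Omega(1)}$.

We do not determine $c$ in the window $n=m^{\Theta(1/t)}$. Nor do we determine it for membership with $q=2$, where for small $n$ it now lies between $3/2$ and $2$. By Theorem 3, a better lower bound there cannot hold for retrieval as well. Our schemes are not explicit, and $t_0$ is very large.

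The schemes grow out of the two-probe quantum scheme of Dhamapurkar, Pawar and Radhakrishnan [8]. Their elements are indexed by the edges of a dense but locally sparse graph. They take a closure of the vertices touched by $S$, split the edges inside it into two forests, and solve a system of XOR equations on each forest. Their first probe, into an array indexed by edges, tells the query which forest to use.

We follow this plan for hypergraphs. We cannot afford an array indexed by edges, so the query must compute the name of its forest from the same cells that hold the data. This is possible if every small set of $k$ elements occupies substantially more than $dk/2$ cells, where $d$ is the largest overlap of two elements. The lower bound comes from a configuration in which this condition fails.

## 2 The non-adaptive lower bound

This section proves Theorem 1. We use an unbalanced form of a known bound on graphs without a subdivided clique, due to Füredi [10] and to Alon, Krivelevich and Sudakov [1].

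**Lemma 4.** *Let $k\ge2$, and let $G$ be a bipartite graph with parts $U,V$ and $M$ edges, where*
$$M>2k^{3/2}\max\{|U|,\;|V|\,|U|^{1/2}\}.$$
*Then there are distinct $v_1,\dots,v_k\in V$ and distinct $u_{ij}\in U$ $(1\le i<j\le k)$ such that $u_{ij}$ is adjacent to $v_i$ and $v_j$.*

We first derive the theorem, and then prove the lemma.

*Proof of Theorem 1.* Fix a retrieval scheme with $s$ cells. At least $m/2^{q^t}$ elements use the same function $f$; discard the others. The remaining elements have distinct address tuples, since any two of them can be given different labels.

Choose $d$ attaining the minimum in the definition of $\alpha(t)$. Split each address tuple into its first $d$ and its last $t-d$ entries. The elements then become the edges of a bipartite graph with parts $U=[s]^d$ and $V=[s]^{t-d}$.

Let $k=q^{t-d}+1$, and suppose that the graph contains the configuration of Lemma 4. For $i<j$, give the element $(u_{ij},v_i)$ label $0$ and the element $(u_{ij},v_j)$ label $1$. This labels $k(k-1)\le q^{2t}\le n$ distinct elements, so some memory represents the labelling. In that memory, two of the tuples $v_1,\dots,v_k$, say $v_i$ and $v_j$, address the same string of $t-d$ symbols. Then $(u_{ij},v_i)$ and $(u_{ij},v_j)$ read the same $t$ symbols and return the same answer, a contradiction.

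Lemma 4 therefore gives
$$m/2^{q^t}\le 2k^{3/2}\max\{s^d,s^{t-d/2}\}\le 2q^{3t/2}s^{\alpha(t)}.\qquad\square$$

*Proof of Lemma 4.* Suppose there is no such configuration. Call a pair of vertices of $V$ *weak* if it has fewer than $\binom k2$ common neighbours. Every $k$ vertices of $V$ contain a weak pair, for otherwise the $u_{ij}$ could be chosen greedily. By Turán's theorem, the neighbourhood of $u\in U$ contains at least $\deg(u)^2/(2k)-\deg(u)/2$ weak pairs. Summing over $u$ and applying Cauchy–Schwarz, we get
$$\frac{M^2}{2k|U|}-\frac M2\le\binom k2\binom{|V|}2\le\frac{k^2|V|^2}4.$$
Since $M>2k|U|$, the left side is at least $M^2/(4k|U|)$. Hence $M^2\le k^3|V|^2|U|$, contrary to the hypothesis. $\square$

## 3 Non-adaptive schemes over large alphabets

This section proves Theorem 2. From now on the memory consists of $t$ tables, and each element probes one cell in each table. We identify an element $x$ with its set of $t$ cells, and write $\Gamma(X)=\bigcup_{x\in X}x$.

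**Definition 5 (Locally sparse system).** A system of $m$ such elements is *$(N,\kappa,d)$-sparse* if

1. $|\Gamma(X)|\ge\kappa|X|$ for every set $X$ of at most $N$ elements, and
2. any two distinct elements share at most $d$ cells.

Its *gap* is $g=\kappa-d/2$.

The following lemma is proved in Appendix A by a standard random construction.

**Lemma 6.** *Let $1\le a<t$ be real, and let $0\le d\le t-1$ and $N\ge1$ be integers. There is an $(N,t-a,d)$-sparse system with $m$ elements and $O\big(m^{1/(d+1)}+N(m/N)^{1/a}\big)$ cells.*

On such a system, one extra symbol turns retrieval into membership. Filtering out most of the universe first is an idea used in [11]; see also [4].

**Lemma 7.** *Let $N=\lfloor tn/\kappa\rfloor+1$. Suppose that a scheme over $q$ symbols, with probes given by an $(N,\kappa,d)$-sparse system, solves retrieval for sets of size at most $N$. Then membership for sets of size at most $n$ can be solved with the same probes over $q+1$ symbols.*

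*Proof.* Given $S$, let $Z=\{x:x\subseteq\Gamma(S)\}$. Any $N$ elements of $Z$ would cover at most $tn<\kappa N$ cells, so $|Z|<N$. Store the labelling of $Z$ that is $1$ exactly on $S$. Then overwrite every cell outside $\Gamma(S)$ with a new symbol $\bot$. A query answers No if it sees $\bot$, and otherwise runs the retrieval scheme. Elements outside $Z$ see $\bot$, and elements of $Z$ are unaffected by the overwriting. $\square$

**Definition 8 ($K$-scheme).** Fix a system and a positive integer $K$.

- **Cells:** Each cell $v$ holds a colour $c(v)\in\mathbb Z_K$ and $K$ data bits $B[v,i]$, for $i\in\mathbb Z_K$.
- **Query:** The query $x$ reads its $t$ cells, computes the *tag* $\tau(x)=\sum_{v\in x}c(v)\bmod K$, and returns $\bigoplus_{v\in x}B[v,\tau(x)]$.
- **Space:** The scheme uses the cells of the system, over an alphabet of $K2^K$ symbols.

The tag plays the role of the first probe in [8]. For $t=2$, splitting edges into forests by means of a vertex colouring is familiar from Alon and Marshall [2]. We solve the XOR equations by peeling, as in [16].

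**Lemma 9.** *On an $(N,\kappa,d)$-sparse system with gap $g>0$, the $K$-scheme with $K=\lfloor 2t^2/(\kappa g)\rfloor+1$ solves retrieval for sets of size at most $N$.*

To obtain Theorem 2, take $d=\lceil a\rceil-1$ and $\kappa=t-a$. Then $1\le d\le t-1$ and $d<a<\alpha(t)$. The definition of $\alpha(t)$ now forces $t-d/2\ge\alpha(t)$, so $g\ge\alpha(t)-a>0$. Apply Lemmas 6, 9 and 7 with $N=\lfloor tn/\kappa\rfloor+1=O(n)$. The alphabet has constant size. Since $m^{1/(d+1)}\le m^{1/a}\le n(m/n)^{1/a}$, the number of cells is $O(n(m/n)^{1/a})$.

*Proof of Lemma 9.* Fix a labelled set $Z$ with $|Z|\le N$, and let $D=t/\kappa$. For every non-empty $X\subseteq Z$, some cell of $\Gamma(X)$ lies in at most $D$ elements of $X$. By repeatedly removing an element that contains such a cell, we can order $Z$ as $z_1,z_2,\dots$ so that each $z_j$ has a *pivot* $p_j\in z_j$ lying in fewer than $D$ earlier elements. Form a graph $H$ on $Z$ by joining $z_j$ to every earlier element that contains $p_j$.

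**Claim.** *The colours can be chosen so that adjacent elements of $H$ have different tags.*

Assume the claim, and start with all data bits equal to $0$. For $j=1,2,\dots$, flip $B[p_j,\tau(z_j)]$ if $z_j$ currently returns the wrong answer. This corrects $z_j$. An earlier element that contains $p_j$ has a different tag, so its answer does not change. At the end, all answers on $Z$ are correct.

It remains to prove the claim. Let $P$ be a non-empty set of edges of $H$, touching $k$ elements; then $|P|\le Dk$. Let $W$ be the union of the symmetric differences $x\triangle y$ over $\{x,y\}\in P$. A cell outside $W$ that belongs to one element of a connected component of $P$ belongs to all of them. Each component has at least two elements, so it contributes at most $d$ such cells. There are at most $k/2$ components. Therefore
$$\kappa k\le|W|+dk/2,\qquad\text{that is,}\qquad |W|\ge gk.$$
The differences have total size at most $2tDk$. So some $v\in W$ lies in at most $2tD/g<K$ of them.

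We now show, by induction on $|P|$, that some colouring gives different tags to the ends of every edge in $P$. Remove the edges whose difference contains $v$, and take a colouring that works for the rest. The remaining differences $\tau(x)-\tau(y)$ do not depend on $c(v)$. For each removed edge, $c(v)$ appears in $\tau(x)-\tau(y)$ with coefficient $\pm1$, so this edge forbids exactly one value of $c(v)$. Fewer than $K$ values are forbidden, and we recolour $v$ with an allowed one. $\square$

## 4 Non-adaptive schemes over two and three symbols

This section proves Theorem 3. A single bit has no room for both a colour and data. We therefore replace the tag and the XOR by one pseudorandom function.

**Definition 10 ($F$-scheme).** Fix a system and a function $F:\{0,1\}^t\to\{-1,1\}$.

- **Cells:** Each cell holds one bit. We write $T[x]\in\{0,1\}^t$ for the bits in the cells of $x$, listed in table order.
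- **Query:** The query $x$ returns $0$ if $F(T[x])=1$, and returns $1$ otherwise.

**Lemma 11.** *For every positive integer $D$ and all sufficiently large $t$, there is an $F$ with the following property. On every $(N,\kappa,d)$-sparse system with gap at least $2t/D$, the $F$-scheme solves retrieval for sets of size at most $N$.*

Let us see how this gives Theorem 3. Set $D=\lceil8/\varepsilon\rceil$, so that a gap of $\varepsilon t/4$ suffices. In both parts, take $\kappa=t-a$ and $N=\lfloor tn/\kappa\rfloor+1\ge n$.

For (a), take $a=t/(3/2+\varepsilon)$ and $d=\lceil a\rceil-1$. The gap exceeds $t-3a/2\ge\varepsilon t/4$, and $m^{1/(d+1)}\le n(m/n)^{1/a}$.

For (b), take $a=t/(1+\varepsilon)$ and $d=\lfloor\kappa\rfloor$. Now $\kappa\ge\varepsilon t/2$, so the gap is at least $\kappa/2\ge\varepsilon t/4$. Also $m^{1/(d+1)}\le m^{2/(\varepsilon t)}\le n$.

In each case Lemma 6 supplies a system with $O(n(m/n)^{1/a})$ cells. Lemma 11 gives the bound on $r_2$, and Lemma 7 then gives the bound on $s_3$.

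To prove Lemma 11, we enclose the crowded part of $Z$ in a smaller set, treat that set by induction, and extend the assignment to the rest.

**Definition 12 (Loose set).** Let $W$ be a set of cells. Call the other cells *free*, and write $x^\circ=x\setminus W$. A set $Y$ of elements is *$D$-loose outside $W$* if

- (L1) every free cell lies in at most $D$ elements of $Y$;
- (L2) $|x^\circ|\ge t/D$ for all $x\in Y$;
- (L3) $|x^\circ\triangle y^\circ|\ge2t/D$ for all distinct $x,y\in Y$.

Subsets of a loose set are loose. We need three lemmas. The first is a hypergraph version of the closure step in [8].

**Lemma 13.** *In an $(N,\kappa,d)$-sparse system with gap at least $2t/D$, let $1\le|Z|\le N$. Then there are a proper subset $Z'\subsetneq Z$ and a set $W\supseteq\Gamma(Z')$ such that $Z\setminus Z'$ is $D$-loose outside $W$.*

**Lemma 14.** *For every $D$ there is a $\gamma>0$ such that, for all sufficiently large $t$, some $F$ has the following property. Let $X$ be $D$-loose outside $W$. Fix the bits in $W$ arbitrarily, and choose the free bits independently and uniformly. Then*
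$$\Big|\mathbb E\prod_{x\in X}F(T[x])\Big|\le2^{-\gamma t|X|}.$$

**Lemma 15.** *Let $(\xi_x)_{x\in Y}$ be finitely many $\pm1$-valued random variables, and let $\Delta\ge1$. Suppose that $Y$ carries a graph of maximum degree at most $\Delta$, and that two subfamilies indexed by disjoint sets with no edge between them are always independent. If $|\mathbb E\prod_{x\in X}\xi_x|\le(\Delta+2)^{-4|X|}$ for all $X\subseteq Y$, then with positive probability all the $\xi_x$ equal $1$.*

*Proof of Lemma 11.* Take $F$ from Lemma 14, with $t$ so large that $2^{-\gamma t}\le(tD+2)^{-4}$. We store a labelling $\lambda$ of $Z$ by induction on $|Z|$. The empty set needs nothing.

Otherwise, take $Z'$ and $W$ from Lemma 13. By induction, we can set the bits in $W$ so that all answers on $Z'$ are correct. Choose the free bits at random. For $x\in Y=Z\setminus Z'$, put $\xi_x=(-1)^{\lambda(x)}F(T[x])$, and join two elements of $Y$ if they share a free cell. By (L1), this graph has maximum degree at most $\Delta=tD$. Lemmas 14 and 15 give a choice of the free bits with $\xi_x=1$ for all $x\in Y$. The answers on $Z'$ do not depend on these bits, so all answers on $Z$ are now correct. $\square$

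We now prove the three lemmas.

*Proof of Lemma 13.* Let $W_0$ be the set of cells that lie in more than $D$ elements of $Z$. Then $|W_0|\le t|Z|/(D+1)$. Put $\kappa'=\kappa-t/D$, so that $\kappa'\ge d/2+t/D$. Choose $Z'\subseteq Z$ to maximize
$$\varphi(X)=\kappa'|X|-|\Gamma(X)\setminus W_0|,$$
and let $W=W_0\cup\Gamma(Z')$.

Since $\varphi(Z')\ge\varphi(\emptyset)=0$, sparsity gives $\kappa'|Z'|\ge\kappa|Z'|-|W_0|$. Hence $|Z'|\le D|W_0|/t<|Z|$.

Property (L1) holds because $W\supseteq W_0$. For $X\subseteq Z\setminus Z'$, the inequality $\varphi(Z'\cup X)\le\varphi(Z')$ says that $|\Gamma(X)\setminus W|\ge\kappa'|X|$. Taking $X=\{x\}$ gives (L2). Taking $X=\{x,y\}$ gives $|x^\circ\cup y^\circ|\ge d+2t/D$. Since $|x^\circ\cap y^\circ|\le d$, this gives (L3). $\square$

For Lemma 14 we use the box inequality of Babai, Nisan and Szegedy [3], in the form given by Chung and Tetali [6]. Let $z_1,\dots,z_L$ be independent random variables. For a $\pm1$-valued function $H(z_1,\dots,z_L)$, define
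$$\operatorname{Box}(H)=\mathbb E\prod_{\omega\in\{0,1\}^L}H(z_1^{\omega_1},\dots,z_L^{\omega_L}),$$
where all the $z_j^0,z_j^1$ are independent copies of the respective $z_j$. This quantity is non-negative. If $G_1,\dots,G_L$ are $\pm1$-valued and $G_j$ does not depend on $z_j$, then $L$ applications of Cauchy–Schwarz give
$$|\mathbb E\,HG_1\cdots G_L|^{2^L}\le\operatorname{Box}(H).\tag{2}$$

*Proof of Lemma 14.* Choose an integer $h\ge1$ with $D(1-\frac1{2D})^{h-1}\le\frac14$, and put
$$L=4(hD)^2,\qquad \ell=\lfloor t/(4hDL)\rfloor.$$
Both $h$ and $L$ depend only on $D$.

*Step 1: choosing $F$.* A *restriction* of $F$ is obtained by choosing $L$ disjoint blocks of $\ell$ coordinates and fixing all other coordinates. We view it as a function of $L$ uniform variables in $\{0,1\}^\ell$. We claim that some $F$ satisfies
$$\operatorname{Box}(F')\le2^{-\ell/2}\quad\text{for every restriction }F'.\tag{3}$$

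Choose $F$ uniformly at random, and fix the blocks and the values of the other coordinates. If $z_j^0\ne z_j^1$ for all $j$, the $2^L$ points in the product are distinct, and the product has mean zero over $F$. So $\mathbb E_F\operatorname{Box}(F')\le L2^{-\ell}$.

Changing one of the $2^{L\ell}$ values of $F'$ changes $\operatorname{Box}(F')$ by at most $2^{L+1-L\ell}$. By the bounded differences inequality [17], and since $L\ge4$,
$$\Pr\big[\operatorname{Box}(F')>(L+1)2^{-\ell}\big]\le\exp\big(-2^{(L-2)\ell+1}/4^{L+1}\big)\le\exp\big(-2^\ell/4^{L+1}\big).$$
There are at most $(L+2)^t$ restrictions, and $\ell$ grows linearly with $t$. For large $t$, a union bound gives (3). Fix such an $F$.

*Step 2: many elements are undominated.* For distinct $x,y\in X$, say that $y$ *dominates* $x$ if $|x^\circ\setminus y^\circ|<t/(2D)$. In this case (L3) gives
$$|y^\circ|-|x^\circ|=|x^\circ\triangle y^\circ|-2|x^\circ\setminus y^\circ|>t/D.$$
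So, starting from any element and repeatedly passing to a dominator, we reach an undominated element in fewer than $D$ steps.

If $y$ dominates $x$, then $|x^\circ\cap y^\circ|>t/(2D)$ by (L2). By (L1), $y$ therefore dominates at most $2D^2$ elements. It follows that at least $|X|/(2D^2)^D$ elements are undominated.

*Step 3: random classes.* Give each element of $X$ an independent uniform class in $\{0,1,\dots,L\}$. For an undominated $x$, call a tuple $(v_1,\dots,v_h)\in(x^\circ)^h$ *good* if

- (i) no element of $X\setminus\{x\}$ contains all of $v_1,\dots,v_h$, and
- (ii) the elements of $X\setminus\{x\}$ that contain some $v_i$ have distinct non-zero classes.

Choose the tuple uniformly at random. At most $D$ elements contain $v_1$. Each of them other than $x$ contains at most a $1-\frac1{2D}$ fraction of $x^\circ$, because $x$ is undominated. So (i) fails with probability at most $1/4$. Condition (ii) concerns at most $hD$ elements, so it fails with probability at most $(hD)^2/L=1/4$.

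The expected fraction of good tuples is thus at least $1/2$. Hence, with probability at least $1/3$ over the classes, at least a quarter of the tuples are good. This event is independent of the class of $x$. Call an undominated $x$ *selected* if the event occurs and $x$ has class $0$. By averaging, we can fix the classes so that the set $X_0$ of selected elements satisfies
$$|X_0|\ge\frac{|X|}{3(L+1)(2D^2)^D}.\tag{4}$$

*Step 4: applying the box inequality.* For $x\in X_0$ and $1\le j\le L$, let $A_j(x)$ consist of the cells of $x^\circ$ that lie in no element of class $j$ and in no element of class $0$ other than $x$.

Every good tuple contains a cell of $A_j(x)$. Indeed, by (ii), no other element of class $0$ meets the tuple, and at most one element of class $j$ does. By (i), that element misses some $v_i$. Therefore $h|A_j(x)|/|x^\circ|\ge1/4$, and
$$|A_j(x)|\ge t/(4hD)\ge L\ell.$$
We can thus greedily choose disjoint sets $B_j(x)\subseteq A_j(x)$, for $1\le j\le L$, each of size $\ell$. No cell of $B_j(x)$ lies in another element of class $0$. In particular, the sets chosen for different $x$ are disjoint as well.

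Let $z_j$ be the contents of $\bigcup_{x\in X_0}B_j(x)$, and condition on all bits other than $z_1,\dots,z_L$. Put
$$H=\prod_{x\in X_0}F(T[x]),\qquad G_j=\prod_{x\text{ of class }j}F(T[x]).$$
The unselected elements of class $0$ now contribute constant signs, so the product in the lemma is $\pm HG_1\cdots G_L$. By the definition of $A_j(x)$, the function $G_j$ does not depend on $z_j$.

The factors of $H$ are restrictions of $F$ that depend on disjoint sets of bits. So $\operatorname{Box}(H)$ is the product of their box averages, and (3) gives $\operatorname{Box}(H)\le2^{-\ell|X_0|/2}$. By (2), the conditional expectation of the product has absolute value at most $2^{-\ell|X_0|/2^{L+1}}$.

Finally, average over the conditioning. By (4), and since $\ell\ge t/(8hDL)$ for large $t$, the bound is at most $2^{-\gamma t|X|}$ for some $\gamma>0$ depending only on $D$. $\square$

*Proof of Lemma 15.* We use Dobrushin's induction for polymer models [9]. Put $\eta=(\Delta+2)^{-4}$ and $w(X)=\mathbb E\prod_{x\in X}\xi_x$. For $A\subseteq Y$, let
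$$\Xi(A)=\mathbb E\prod_{x\in A}(1+\xi_x)=\sum_{X\subseteq A}w(X).$$
Then $\Xi(A)\ge0$ and $\Xi(\emptyset)=1$, and it suffices to show that $\Xi(Y)>0$. We prove by induction on $|A|$ that
$$\Xi(A)\ge\frac{\Delta+1}{\Delta+2}\,\Xi(A\setminus\{x\})\qquad\text{for all }x\in A.\tag{5}$$

Group the subsets of $A$ that contain $x$ according to the connected component $X$ of $x$ in the subset. Let $X^+$ consist of $X$ and its neighbours. By independence,
$$\Xi(A)=\Xi(A\setminus\{x\})+\sum_X w(X)\,\Xi(A\setminus X^+),$$
where $X$ ranges over the connected subsets of $A$ containing $x$.

The set $A\setminus X^+$ is obtained from $A\setminus\{x\}$ by deleting at most $(\Delta+1)|X|$ elements. Applying the induction hypothesis to each deletion gives $\Xi(A\setminus X^+)\le e^{|X|}\,\Xi(A\setminus\{x\})$.

A connected $k$-set containing $x$ is the vertex set of a walk of length $2(k-1)$ from $x$. So there are at most $\Delta^{2(k-1)}$ such sets. The sum over $X$ is therefore at most $\Xi(A\setminus\{x\})$ times
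$$\sum_{k\ge1}\Delta^{2(k-1)}(e\eta)^k\le2e\eta\le\frac1{\Delta+2}$$
in absolute value. This proves (5). $\square$

## A Proof of Lemma 6

Let $C=2^{t+5}$, and give each table
$$s=\big\lceil C\big(m^{1/(d+1)}+N^{1-1/a}m^{1/a}\big)\big\rceil$$
cells. Choose $2m$ elements, picking each of their cells independently and uniformly from the appropriate table.

Fix $k\le\min\{N,2m\}$ of these elements, and note that $k\le s$. Reveal their $tk$ cells one at a time. Each repeats an earlier cell with conditional probability at most $k/s$. If the elements cover fewer than $(t-a)k$ cells, then there are more than $ak$ repeats. This has probability at most $2^{tk}(k/s)^{ak}$. Since $a\ge1$, the first condition of Definition 5 fails with probability at most
$$\sum_k\Big(\frac{2em}{k}\Big)^k2^{tk}\Big(\frac ks\Big)^{ak}\le\sum_{k\ge1}\Big(\frac{2^{t+1}e\,mN^{a-1}}{s^a}\Big)^k\le\sum_{k\ge1}4^{-k}=\frac13.$$

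The expected number of pairs of elements sharing more than $d$ cells is at most $2m^2\cdot2^t/s^{d+1}\le m/16$. So, with positive probability, the first condition holds and there are at most $m$ such pairs. Delete one element from each pair, and keep $m$ of the remaining elements. $\square$

## B Bounds with exponent $1/t$

For completeness, we give the standard cell-sampling bound (compare [5, 15]) in the form needed to match Theorem 3(b).

**Proposition 16.** *If $n\ge2t\log_2q$, then $r_q(m,n,t)=\Omega\big(n(m/n)^{1/t}\big)$.*

*Proof.* Let $u=\lfloor n/(2t\log_2q)\rfloor$. No set of at most $tu$ cells contains all the probes of $n$ elements, because $q^{tu}<2^n$. In particular, $s>u$. Choose independent uniform $u$-subsets $U_1,\dots,U_t$ of the cells. A given element has its $i$th address in $U_i$ for all $i$ with probability $(u/s)^t$. Hence $m(u/s)^t<n$. $\square$

The proof of Theorem 1 still gives $m^{1/\alpha(t)-o(1)}$ for growing alphabets, as long as $q^t=o(\log m)$. Some restriction of this kind is necessary: cells of $\log_2\log_2m+O(1)$ bits already bring the exponent arbitrarily close to $1/t$.

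**Proposition 17.** *For $1\le a<t$ and $m\ge2$, there is a $q=O(\log m)$ with $s_q(m,n,t)=O\big(n(m/n)^{1/a}\big)$.*

*Proof.* Take the system of Lemma 6 with $d=t-1$, $\kappa=t-a$ and $N=\lfloor tn/\kappa\rfloor+1$. Put $D=\lfloor t/\kappa\rfloor$, and choose the functions $f_x:[q]^t\to\{0,1\}$ independently and uniformly.

A *demand* consists of a cell $v$, between $1$ and $D$ distinct elements containing $v$, symbols for their other cells, and labels for these elements. It is *met* if some symbol at $v$ makes all these elements return their labels. A given demand is unmet with probability at most $(1-2^{-D})^q$, and there are at most $tD(2mq^{t-1})^D$ demands. So, for a suitable $q=O(\log m)$, some choice of the functions meets every demand.

To store a labelled set $Z$ with $1\le|Z|\le N$, choose a cell $v\in\Gamma(Z)$ that lies in at most $D$ elements of $Z$. Store the elements not containing $v$ by induction. Then set $v$ so that the remaining elements return their labels. Lemma 7 converts this into a membership scheme with one more symbol. $\square$
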